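# Tunneling of a self-trapped BEC on a lattice of many wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the amplitude with which a self-trapped condensate of $N$ atoms tunnels between neighboring sites of a Bose-Hubbard lattice. The result holds on every homogeneous lattice, with any magnetic flux and either sign of the interaction, once $|\Lambda|=|UN/2J|$ exceeds a threshold set by the coordination number. The amplitude equals the known $N$th-order perturbative value times $e^{Nf+g}$, where $f$ and $g$ are convergent power series in $1/\Lambda$. The relative error is $O(1/N|\Lambda|)$, uniformly in the number of sites. We prove this formula and find its leading coefficients in closed form. In the trimer, at fixed $J/U$ and large $N$, the third well multiplies the amplitude by $\exp(-\pi^2J/6U)$.

---

A strongly interacting condensate placed in one well of a lattice stays there according to mean-field theory. Quantum mechanically it moves, by the collective tunneling of all of its atoms. This process sets the time needed to produce macroscopic superpositions and the bandwidth of quantum lattice solitons [1,2]. It also governs the motion of boson stacks in transmon arrays [3,4].

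The two-well problem is well understood. Pudlik, Hennig, Witthaut and Campbell [5] obtained a closed form for its tunneling frequency from Bohr-Sommerfeld quantization, generally accurate to a factor of two. Asymptotic formulas that include the prefactor are available for the equivalent spin model [6–8]. These calculations rely on the dimer having one degree of freedom. Three wells already give nonintegrable classical motion, and Ref. [5] left the extension to lattices open.

In this paper, we solve the lattice problem at strong nonlinearity. We obtain both the exponent and the prefactor of the tunneling amplitude, with a proved relative error that vanishes as either $N$ or $|\Lambda|$ grows. Integrability is not needed, and the hopping may be frustrated or complex.

The standard lattice result is the $N$th-order perturbative formula [1–3], derived for $|J/U|\ll1$. We show that at fixed $\Lambda$ it generally misses a factor exponential in $N$. Approximate semiclassical treatments exist for a chain [9] and for a dimer coupled to a harmonic mode [10]. Klein and Rosenberger [11] proved complete tunneling asymptotics for general difference operators. They work in fixed dimension, require off-diagonal elements of one sign, and make assumptions about the minimal geodesics, which their formula takes as input. Our theorem needs none of these conditions and yields explicit coefficients.

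The proof borrows several ideas: the exponential ansatz of Kirkwood and Thomas [12], applied to droplet bands by Kennedy [13]; the interaction matrix of Helffer and Sjöstrand [14]; Herring's current formula [15]; and the Hamilton-Jacobi majorants of Brydges and Kennedy [16].

Section I defines the model, and Section II recalls the perturbative amplitude. Section III states the result and Section IV discusses its consequences. The appendices contain the proof.

## I. The Bose-Hubbard lattice

We consider $N$ bosons on a finite set of sites $V$, with

$$H=-J\sum_{x,y}A_{xy}a_x^\dagger a_y+\frac U2\sum_x n_x(n_x-1).\tag{1}$$

The matrix $A$ is Hermitian with zero diagonal. Each row has $q\ge1$ nonzero entries, all of modulus one. We call the lattice *homogeneous* if any site can be mapped to any other by a permutation that preserves $A$ up to a gauge transformation. Examples are the dimer, the trimer, rings, and periodic hypercubic, triangular and honeycomb lattices.

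Write $H=\frac U2N(N-1)-UN\,K$, where

$$K=D-\epsilon\sum_{x,y}A_{xy}a_x^\dagger a_y,\qquad D=\frac1N\sum_{x<y}n_xn_y,\qquad \epsilon=-\frac{J}{UN}=-\frac1{2\Lambda}.\tag{2}$$

The self-trapped states are the lowest states of $K$. They are the highest states of $H$ for $U>0$ and the lowest for $U<0$. The semiclassical limit is $N\to\infty$ at fixed $\epsilon$.

## II. Tunneling between the self-trapped states

At $\epsilon=0$, the operator $K$ has $|V|$ ground states, each with all atoms on one site. Hopping first connects two of them at order $N$, when the atoms cross a bond one at a time. This gives the amplitude [1–3]

$$\tau^{(0)}_{yx}=\frac{(N\epsilon A_{yx})^N}{(N-1)!},\tag{3}$$

whose modulus is $N|J|^N/[(N-1)!\,|U|^{N-1}]$ in units of energy.

The hopping term in Eq. (2) has norm of order $N|\epsilon|$, whereas the gap of $D$ is less than one. Ordinary perturbation theory therefore gives no control in the semiclassical limit. There, a finite fraction of the atoms visits sites off the bond during tunneling. We call these sites *spectators*.

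## III. The semiclassical tunneling amplitude

**Theorem.** *For each $q$ there are positive constants $\epsilon_0$, $N_0$ and $C$ with the following property. On any homogeneous lattice of coordination number $q$, let $N\ge N_0$ and $0<|\epsilon|\le\epsilon_0$. Then the lowest $|V|$ eigenvalues of $K$ are separated from the others by at least $1/8$. Their eigenspace has an orthonormal basis of self-trapped states $\Psi_x$, one per site, in which*

$$K=E-\tau+R,\qquad \|R\|\le(C|\epsilon|)^{4N/3}.\tag{4}$$

*Here $E$ is a scalar, $\tau$ connects nearest neighbors only, and*

$$\boxed{\;\tau_{yx}=\frac{(N\epsilon A_{yx})^N}{(N-1)!}\;e^{Nf_{yx}(\epsilon)+g_{yx}(\epsilon)}\,(1+\varrho_{yx}),\qquad|\varrho_{yx}|\le\frac{C|\epsilon|}{N}.\;}\tag{5}$$

*The functions $f_{yx}$ and $g_{yx}$ do not depend on $N$. They are analytic in the complex disc $|\epsilon|\le\epsilon_0$ and bounded there by $C|\epsilon|$.*

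Their leading coefficients count the short loops through the bond. Let

$$c_3=\frac1{A_{yx}}\sum_jA_{yj}A_{jx},\qquad c_4=\frac1{A_{yx}}\sum_{i,j\notin\{x,y\}}A_{yj}A_{ji}A_{ix}.$$

Without flux, these are the numbers of triangles and of four-site loops that contain the bond. We show in Appendix D that

$$f=\frac{\pi^2}{6}c_3\,\epsilon+O(\epsilon^2),\qquad g=[2\zeta(3)-1]\,c_3\,\epsilon+O(\epsilon^2).\tag{6}$$

If no triangle contains the bond, then

$$f=[\,q-2+2\zeta(3)c_4\,]\,\epsilon^2+O(\epsilon^3).\tag{7}$$

Three features of the result deserve mention.

1. No constant depends on $|V|$, so the lattice may be arbitrarily large.
2. The remainder $R$ is exponentially smaller than $\tau$. The tight-binding model $E-\tau$ thus describes the dynamics for exponentially many tunneling periods.
3. The amplitude never vanishes. In this regime no choice of flux can quench tunneling across a bond.

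The proof has three steps. Appendix A expands the *logarithm* of a self-trapped wave function, which converges uniformly in $N$. Appendix B isolates the band and expresses $\tau$ as a current through the middle of the barrier. Appendix C sums over all spectators, leaving a saddle-point integral in three variables on any lattice.

## IV. Discussion

### A. Range of the perturbative formula

For the dimer, Eq. (7) gives $f=-\epsilon^2+\dots$, so the tunneling exponent per atom is $\ln 2\Lambda-1+1/4\Lambda^2+\dots$. This agrees with the expansion of the known action $\ln(\Lambda+\sqrt{\Lambda^2-1})-\sqrt{1-\Lambda^{-2}}$ [5].

On larger lattices, the accuracy of Eq. (3) depends on the geometry. For small $|\epsilon|$ and zero flux we find the following.

- If the bond lies on a triangle, $\tau/\tau^{(0)}\to1$ if and only if $J/U\to0$.
- On a hypercubic torus of dimension $d\ge2$ and side at least five, $f=2(d-1)[1+2\zeta(3)]\epsilon^2+\dots$. The condition becomes $J^2/NU^2\to0$.
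- On an even ring of at least six sites, the $\epsilon^2$ term cancels. Since $f$ is even on a bipartite lattice, $f=O(\epsilon^4)$. The soliton bandwidth of Ref. [2] therefore remains asymptotically exact whenever $N\epsilon^4\to0$.

### B. The trimer

Without flux, the three self-trapped levels form a singlet and a doublet, separated by $3|UN\tau|$. Equations (5) and (6) give

$$\Delta E=\frac{3N|J|^N}{(N-1)!\,|U|^{N-1}}\exp\left[-\left(\frac{\pi^2}6+\frac{2\zeta(3)-1}N\right)\frac JU+O\!\left(\frac{J^2}{NU^2}+\frac{|J|}{N^2|U|}\right)\right].\tag{8}$$

At fixed $J/U$ and large $N$, the third well changes the bond amplitude by the factor $e^{-\pi^2J/6U}$. For $J>0$ it suppresses the tunneling of repulsive atoms and enhances that of attractive atoms.

With flux $\phi$ through the triangle, $c_3=e^{-i\phi}$. The phase that the condensate acquires around the loop is then, modulo $\pi$,

$$N\phi+\frac{\pi^2}{2}\frac JU\sin\phi+O(N\epsilon^2+|\epsilon|).$$

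The condensate therefore does not behave as a point particle of charge $N$.

### C. Limitations

We have not computed $\epsilon_0$ or $N_0$, and the proof does not reach the self-trapping threshold. For the dimer near $\Lambda=1$, the formulas of Refs. [5–8] remain the appropriate ones. In our regime the tunneling times grow rapidly with $N$. Homogeneity is also needed, since inequivalent sites are generally detuned by far more than $\tau$.

## V. Summary & Outlook

We have obtained the tunneling amplitude of a self-trapped condensate on an arbitrary homogeneous lattice, with vanishing relative error. Its exponent and prefactor are given by convergent series whose first terms are fixed by the local geometry. It remains to find the radius of convergence, and to learn whether frustration can produce zeros of the amplitude at weaker nonlinearity.

## Appendix A: Wave function of a self-trapped state

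Throughout the appendices, $\eta=1/N$, $N$ is large and $|\epsilon|$ is small. Constants depend only on $q$ and on a small number $\delta$, which is itself fixed in terms of $q$ in Appendix C. We write $\mathcal E_a$ for any number or operator of norm at most $(C|\epsilon|)^{aN}$.

### 1. Equation for the logarithm

Represent states by homogeneous polynomials of degree $N$, with $a_j^\dagger=z_j$, $a_j=\partial/\partial z_j$ and $\langle z^n,z^n\rangle=n!$. Fix a site $x$ and write a state as $z_x^NF(w)$, where $w_j=z_j/z_x$ for $j\ne x$. Put

$$\theta_j=w_j\partial_j,\qquad\theta=\sum_j\theta_j,\qquad Q=\tfrac12\Big(\theta^2+\sum_j\theta_j^2\Big).$$

Then $K$ acts on $F$ as

$$K_x=\theta-\eta Q-\epsilon\Big[\sum_jA_{jx}w_j(N-\theta)+\sum_jA_{xj}\partial_j+\sum_{i,j}A_{ij}w_i\partial_j\Big].\tag{A1}$$

Set $v=\epsilon w$, $F=e^{NS(v)}$ and $b=\sum_jA_{jx}v_j$. With derivatives now taken in $v$, the equation $K_xF=EF$ becomes

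$$(\theta-\eta Q)S=\tfrac12\Big[(\theta S)^2+\sum_j(\theta_jS)^2\Big]+b(1-\theta S)+\epsilon\sum_{i,j}A_{ij}v_i\partial_jS+\epsilon^2\sum_jA_{xj}\partial_jS+\frac EN.\tag{A2}$$

We seek a polynomial $S$ of degree at most $L=\lceil2N/3\rceil$, with $S(0)=0$, that satisfies Eq. (A2) through degree $L$. The constant term fixes $E$.

On a monomial of degree $1\le d\le L$, the eigenvalue of $\theta-\eta Q$ lies between $d(1-\eta d)\ge d/4$ and $d$. Equation (A2) therefore determines the Taylor coefficients of $S$ in $\epsilon$ and $v$ recursively. In particular, an analytic solution is unique.

### 2. Convergence

Choose a neighbor $y$ of $x$ and a gauge with $A_{yx}=1$. Write $u=v_y$, and let $\zeta$ denote the spectator variables. Define

$$\|F\|_\lambda=\sum_n|F_n|\,\lambda^d\delta^m,$$

where $d$ is the total degree of $v^n$ and $m$ is its degree in $\zeta$.

**Lemma 1.** *For small $\delta$, and then large $N$ and small complex $\epsilon$, the solution exists, is analytic in $\epsilon$, and satisfies*

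$$\|\theta(S-u)\|_{3/5}\le C_1\delta,\qquad\|\theta(S-S_0-\eta S_1)\|_{3/5}\le C\eta^2.$$

*Here $C_1$ depends only on $q$. The series $S_0$ and $S_1$ are independent of $N$, analytic in $\epsilon$, and have $\|\theta S_i\|_{3/5}\le C$. The series $S_0$ solves Eq. (A2) with $\eta=0$ and no truncation.*

*Proof.* Put $S=u+Z$ and $b_1=b-u$. Equation (A2) reads

$$\begin{aligned}(\theta-\eta Q)Z={}&u\theta_yZ+\eta u+b_1(1-u-\theta Z)+\tfrac12\Big[(\theta Z)^2+\sum_j(\theta_jZ)^2\Big]\\&+\epsilon\sum_{i,j}A_{ij}v_i\partial_jS+\epsilon^2\sum_jA_{xj}\partial_jS+E/N.\end{aligned}\tag{A3}$$

In the norm, replace $\lambda^d$ by

$$\omega_d=\prod_{i=1}^d\tfrac{19}{20}(1-\eta i).$$

The factors decrease with $i$, so $\omega_{d+d'}\le\omega_d\omega_{d'}$. Polynomials truncated at degree $L$ thus form a Banach algebra. The geometric mean $\omega_d^{1/d}$ also decreases, and at $d=L$ it tends to $\frac{19}{20}\sqrt3/e>3/5$. Hence $(3/5)^d\le\omega_d\le(19/20)^d$.

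Regard degrees $1,\dots,L$ of Eq. (A3) as a fixed-point equation for $X=(\theta-\eta Q)Z$. The weights give

$$\|u\theta_yZ\|\le\tfrac{19}{20}\|X\|,\qquad\sum_j\|\theta_jZ\|=\|\theta Z\|\le4\|X\|.$$

The Lipschitz constant of the right side is therefore at most $\frac{19}{20}+C(\delta+\|X\|+|\epsilon|/\delta)$, with $C$ independent of $\delta$. Its value at $X=0$ has norm $O(\eta+\delta+|\epsilon|)$. For $\eta\le\delta$ and $|\epsilon|\ll\delta$, it is a contraction on a ball of radius $O(\delta)$. This proves existence, analyticity and the first bound.

At $\eta=0$, the same argument in the norm $\|\cdot\|_{0.99}$ gives $S_0$. The linearized equation, with source $QS_0$, then gives $S_1$ in the norm $\|\cdot\|_{0.97}$. Each reduction of the radius absorbs the extra derivative in $Q$. The truncation of $S_0+\eta S_1$ satisfies Eq. (A3) up to $O(\eta^2)$ in the $\omega$ norm, since the truncation error is exponentially small. The contraction estimate gives the second bound. ∎

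By uniqueness, $S$ does not depend on which neighbor $y$ was used.

### 3. Decay estimates

Let $\Pi_L$ denote truncation at degree $L$, and define

$$\Phi_x=\frac{z_x^N}{\sqrt{N!}}\,\Pi_Le^{NS(\epsilon w)},\qquad r_x=(K-E)\Phi_x.$$

For a configuration $n$, let $d=N-n_x$, and let $p$ count the atoms at distance two or more from $x$. The residual $r_x$ is supported on $d\in\{L,L+1\}$.

In Eq. (A2), only the term $\epsilon A_{ij}v_i\partial_j$ can increase $p$. The coefficient of $v^n$ in $e^{NS}$ thus vanishes to order $\epsilon^p$. Lemma 1 and the Schwarz lemma then bound the amplitudes in the normalized Fock basis:

$$\sum_{n\text{ with given }d,p}\big(|\Phi_x(n)|+|r_x(n)|\big)\le C^N|\epsilon|^{d+p}.\tag{A4}$$

The bound for $r_x$ follows because each hop carries a factor $\epsilon$ and raises $d+p$ by at most one.

By homogeneity and uniqueness, $E=O(N\epsilon^2)$ and $\gamma=\|\Phi_x\|^2\ge1$ do not depend on $x$. For real $\epsilon$, the expectation of $K$ is real, so $|\mathrm{Im}\,E|\le|\langle\Phi_x,r_x\rangle|=\mathcal E_{4/3}$. We may treat $E$ as real, since this changes the matrices below only by $\mathcal E_{4/3}$.

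## Appendix B: Reduction to a tight-binding model

### 1. Isolation of the band

**Lemma 2.** *Exactly $|V|$ eigenvalues of $K$ lie within $1/8$ of $E$. All others exceed $E+1/4$.*

*Proof.* Suppose $K\psi=E'\psi$ with $E'\le E+1/4$ and $|E'-E|\ge1/8$. We show that $\psi=0$.

Put $\psi_n=\langle\psi,z^n\rangle$ and $d(n)=N-\max_xn_x$, so that $D(n)\ge d(n)/2$. Let $n^*$ maximize $2^{d(n)}|\psi_n|$, and call the maximum $\mu$. Assume $\mu>0$. The eigenvalue equation is

$$[D(n)-E']\,\psi_n=\epsilon\sum_{i,j}A_{ij}n_j\,\psi_{n+e_i-e_j}.$$

At $n^*$ it gives $d(n^*)\le1+CN|\epsilon|$. Let $x$ be the most occupied site of $n^*$.

Work in the variables $w$, with the $\ell^1$ norm of the coefficients, and truncate at degree $L'=\lfloor N/2\rfloor$. In this norm $\|\theta S\|\le C|\epsilon|$. Equations (A1) and (A2) give

$$e^{-NS}(K_x-E')e^{NS}=\theta-\eta Q+E-E'+\mathcal W,$$

where $\mathcal W$ is a first-order operator with $\|\mathcal WP\|\le C|\epsilon|\,\|\theta P\|$. In degree $d$, the diagonal part has modulus at least $\max(1/8,d/4)$. The whole operator is therefore invertible, with bounded inverse.

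Apply the inverse to $e^{-NS}w^{n^*}$, multiply by $e^{NS}$, and truncate. This produces a polynomial $F$ with

$$(K_x-E')F=w^{n^*}+F_1,\qquad\|F_1\|\le CNe^{CN|\epsilon|},$$

where $F_1$ has only degrees $L'$ and $L'+1$. Configurations of these degrees have $d(n)\ge L'-1$. Pairing with $\psi$ annihilates the left side, so

$$\mu\,2^{-d(n^*)}\le CNe^{CN|\epsilon|}\,2^{-L'}\mu.$$

This is impossible for small $|\epsilon|$ and large $N$.

No eigenvalue can therefore cross the excluded region as the coupling is varied from $0$ to $\epsilon$. The count at $\epsilon=0$ completes the proof. ∎

### 2. The effective Hamiltonian

Let $\Phi$ and $r$ be the matrices with columns $\Phi_x$ and $r_x$, and let $M=\Phi^\dagger r$. A configuration in the support of $\Phi_y$ or $r_y$ has $n_y\ge N/5$, which can hold for at most five sites $y$. Also, $(N-n_x)+(N-n_y)\ge N$ for $x\neq y$. Equation (A4) and the Schur test now give, independently of $|V|$,

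$$r=\mathcal E_{2/3},\qquad\Phi^\dagger\Phi=\gamma+\mathcal E_1,\qquad M=\mathcal E_1.$$

The diagonal of $M$ is $\mathcal E_{4/3}$. If $y\ne x$ is not a neighbor of $x$, then $p\ge n_y$, and each term of $M_{yx}$ carries at least $L+N$ powers of $\epsilon$. The part of $M$ off the bonds is thus $\mathcal E_{4/3}$.

Let $P$ project onto the band. Lemma 2 gives $\|(1-P)\Phi\|\le4\|r\|$. The columns of $\Psi=P\Phi(\Phi^\dagger P\Phi)^{-1/2}$ form an orthonormal basis of the band, and

$$\Psi^\dagger(K-E)\Psi=M/\gamma+\mathcal E_{4/3}.$$

Define $-\tau$ as the nearest-neighbor part of the left side. This proves Eq. (4).

### 3. The current through the barrier

Fix a bond with $A_{yx}=1$. Choose an integer $k=N/2+\kappa$ with $0\le\kappa\le1$, and put $l=N-1-k$. Let $\chi$ project onto $n_y>k$.

By Eq. (A4), $\langle\Phi_y,(1-\chi)r_x\rangle=\mathcal E_{11/10}$. Moreover, $\chi r_y=0$. Hence $M_{yx}=\langle\Phi_y,[\chi,K]\Phi_x\rangle+\mathcal E_{11/10}$. With $B=\sum_jA_{yj}a_j$ and $P_k$ the projector onto $n_y=k$, we obtain

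$$\gamma\,\tau_{yx}=\epsilon\big[\langle a_y\Phi_y,P_kB\Phi_x\rangle-\langle B\Phi_y,P_ka_y\Phi_x\rangle\big]+\mathcal E_{11/10}.\tag{B1}$$

Let $\tilde S$ be the solution centered at $y$ for the matrix $\bar A$, and let $\tilde u$ be its variable at site $x$. The annihilation operators in Eq. (B1) produce the factors

$$\begin{aligned}\alpha_1&=1-\theta S+\epsilon\sum_{j\ne x}A_{yj}\partial_jS,&\tilde\alpha_1&=1-\theta\tilde S,\\ \alpha_2&=-\epsilon\,\partial_uS,&\tilde\alpha_2&=\epsilon\sum_j\bar A_{yj}\partial_j\tilde S.\end{aligned}$$

Expand in spectator occupations $\sigma$, with $m=|\sigma|$. Terms with $m>N/10$ contribute $\mathcal E_{11/10}$, and the others are unaffected by $\Pi_L$. Thus $\gamma\tau_{yx}=\tau^{(0)}_{yx}I+\mathcal E_{11/10}$, where

$$I=N^{1-N}\sum_{i=1,2}\ \sum_{m\le N/10}\epsilon^m\,k!\,(l-m)!\,\sigma!\;[u^k\zeta^\sigma]\big(\alpha_ie^{NS}\big)\;[\tilde u^{\,l-m}\zeta^\sigma]\big(\tilde\alpha_ie^{N\tilde S}\big).\tag{B2}$$

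Square brackets extract Taylor coefficients. Similarly, $\gamma=\Gamma+\mathcal E_{1/5}$, where

$$\Gamma=\sum_{d=|n|\le N/10}\epsilon^{2d}\,\frac{(N-d)!\,n!}{N!}\;[v^n]e^{NS}\;[v^n]e^{N\bar S},\tag{B3}$$

and $\bar S$ is the solution at $x$ for $\bar A$. Both $I$ and $\Gamma$ are analytic in complex $\epsilon$.

At $\epsilon=0$ and $\zeta=0$, the equation for $S$ factorizes as $(\theta-Nu)(1-\eta\theta)e^{NS}=0$. Hence $(1-\theta S)e^{NS}=e^{Nu}$ through degree $L$. It follows that $I=\Gamma=1$ exactly at $\epsilon=0$.

## Appendix C: Evaluation of the amplitude for large $N$

### 1. Sum over the spectators

For two power series in any number of variables, define

$$\mathcal P_t(F,G)=\sum_{|\sigma|\le N/10}(\eta t)^{|\sigma|}\,\sigma!\,F_\sigma G_\sigma.$$

**Lemma 3.** *Let $F,G,\alpha,\tilde\alpha$ be bounded in the norm $\sum_\sigma|F_\sigma|s_0^{|\sigma|}$. For small complex $t$,*

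$$\mathcal P_t(\alpha e^{NF},\tilde\alpha e^{NG})=e^{NW}[\beta+O(\eta)].$$

*The functions $W$ and $\beta$ are bounded, analytic in the data, and independent of $N$. The function $\beta$ is bilinear in $\alpha,\tilde\alpha$, while $W$ does not depend on them and satisfies*

$$W=F(0)+G(0)+t\,\nabla F(0)\cdot\nabla G(0)+O(t^2).$$

*All constants depend only on $s_0$ and the norm bound.*

*Proof.* Rescale so that $s_0=1$. By bilinearity we may assume that $\alpha$ and $\tilde\alpha$ are within $1/2$ of one. Define a formal series $\sum_jt^jW_j(\zeta,\tilde\zeta)$ by

$$\exp\Big(N\sum_jt^jW_j\Big)=e^{\eta t\,\nabla\cdot\tilde\nabla}e^{NW_0},\qquad W_0=F(\zeta)+G(\tilde\zeta)+\eta\ln[\alpha(\zeta)\tilde\alpha(\tilde\zeta)].$$

At $\zeta=\tilde\zeta=0$, its Taylor polynomial of degree $\lfloor N/10\rfloor$ in $t$ is $\mathcal P_t$. Differentiating in $t$ gives

$$(j+1)W_{j+1}=\sum_{i=0}^j\nabla W_i\cdot\tilde\nabla W_{j-i}+\eta\,\nabla\cdot\tilde\nabla W_j.$$

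Each $W_j$ is thus a polynomial in $\eta$, which we temporarily allow to be complex.

Replace each coefficient of $W_j$ by its modulus, and set all variables equal to $s$. This gives a series $\hat W_j(s)$. Coefficient by coefficient, and in any number of variables,

$$(j+1)\hat W_{j+1}\le\sum_i\hat W_i'\,\hat W_{j-i}'+|\eta|\,\hat W_j''.$$

By induction, $\hat W_j$ is majorized by $b_j(3j+1)^{-1}(1-s)^{-3j-1}$. Here $b_0$ is a constant and

$$b_{j+1}=4\Big(\sum_ib_ib_{j-i}+3b_j\Big),$$

provided $|\eta|(j+1)\le1$. The generating function of the $b_j$ solves a quadratic equation and has a positive radius of convergence. So $|W_j(0,0)|\le C^j$ for $j\ge1$ and $|\eta|\le1/j$. The Cauchy and Schwarz estimates in $\eta$ then give

$$W_j(0,0)=W_{j,0}+\eta W_{j,1}+O(\eta^2j^2C^j),\qquad|W_{j,0}|\le C^j,\quad|W_{j,1}|\le jC^j.$$

Return to $\eta=1/N$. Consider $\exp\big(N\sum_{1\le j\le N/10}t^jW_j(0,0)\big)$. On the disc $|t|\le t_1=1/2C$, its modulus lies between $e^{-N}$ and $e^N$. Its Taylor remainder beyond degree $N/10$ is at most $2e^N|t/t_1|^{N/10}$. For small $t$, this is a relative error below $e^{-N}$. The lemma follows with $W=\sum_jt^jW_{j,0}$ and $\beta=\exp\sum_jt^jW_{j,1}$. ∎

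### 2. The remaining integral

In Eq. (B2), extract the coefficients in $u$ and $\tilde u$ by integrating over the circles $u=\frac12e^{i\vartheta}$ and $\tilde u=\frac12e^{i\tilde\vartheta}$. Also write

$$(l-m)!=N^{l-m+1}\int_0^\infty\xi^{l-m}e^{-N\xi}\,d\xi.$$

The sum over $\sigma$ becomes $\mathcal P_t$ with $t=\epsilon\tilde u/\xi$.

We first restrict $\xi$ to $[1/4,1]$. This changes each term of Eq. (B2) by a relative amount $O(e^{-cN})$, with $c$ an absolute constant. By Lemma 1 and Cauchy's estimate, the moduli of the terms sum to at most

$$CNe^{2C_1\delta N}\sum_m(C|\epsilon|)^m.$$

We now fix $\delta$ so that $C_1\delta$ is much smaller than $c$. The restriction then changes $I$ by $O(e^{-cN/2})$. This is negligible, because the main term found below has modulus at least $e^{-CN|\epsilon|}/C$.

Lemma 1 gives $e^{NS}=e^{NS_0}[e^{S_1}+O(\eta)]$ in norm. Apply Lemma 3 with $F=S_0(u,\cdot)$, $G=\tilde S_0(\tilde u,\cdot)$ and $s_0=3\delta/5$. The result is

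$$I=\frac{k!}{N^{k-1}}\int\frac{d\xi\,d\vartheta\,d\tilde\vartheta}{(2\pi)^2}\,\frac{\tilde u}{\xi}\Big(\frac{\tilde u}{u\xi}\Big)^{\kappa}e^{N\varphi}\,[\beta+O(\eta)]+O(e^{-cN/2}),$$

$$\varphi=\tfrac12\ln\frac{\xi}{u\tilde u}-\xi+W\Big(u,\tilde u,\frac{\epsilon\tilde u}{\xi}\Big).\tag{C1}$$

The integrand, including its remainder, is analytic in a fixed complex neighborhood of the contour.

At $\epsilon=0$ we have $W=u+\tilde u$. The real part of $\varphi$ then has a unique maximum on the contour, at $u=\tilde u=\xi=1/2$. This is a critical point of $\varphi$, with Hessian $\mathrm{diag}(-\frac12,-\frac12,-2)$ in $(\vartheta,\tilde\vartheta,\xi)$.

For small $\epsilon$, the phase changes by $O(\epsilon)$, and the critical point moves analytically by $O(\epsilon)$. Translate the contour locally so that it passes through this point. The real part of the Hessian stays negative definite, and the rest of the contour stays exponentially suppressed. Laplace's method and Stirling's formula give

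$$I=e^{Nf_I+g_I}[1+O(\eta)].$$

Here $f_I$ is the critical value of $\varphi$ minus its value at $\epsilon=0$. The leading amplitude is analytic and bounded in $\epsilon$, and equals one at $\epsilon=0$ because $I=1$ there. Its logarithm $g_I$ is therefore analytic on a smaller disc.

The index $\kappa$ enters the leading amplitude only through $(2u\xi/\tilde u)^{-\kappa}$, evaluated at the critical point. For even $N$, both $\kappa=0$ and $\kappa=1$ compute the same $\tau$. Letting $N\to\infty$ shows that $2u\xi/\tilde u=1$ there. So $g_I$ is also the same for odd $N$, where $\kappa=1/2$.

The same steps apply to Eq. (B3). There is now one integral, restricted to $\xi\in[1/2,2]$, and Lemma 3 is applied to $S_0$ and $\bar S_0$ in all variables. The phase is $\ln\xi-\xi+1+W(\epsilon^2/\xi)$. Since $S_0=b+O(\epsilon v)+O(v^2)$, we obtain

$$\Gamma=e^{Nf_\Gamma+g_\Gamma}[1+O(\eta)],\qquad f_\Gamma=q\epsilon^2+O(\epsilon^3).\tag{C2}$$

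Set $f=f_I-f_\Gamma$ and $g=g_I-g_\Gamma$. The function $(I/\Gamma)e^{-Nf-g}-1$ is analytic in $\epsilon$, is $O(\eta)$, and vanishes at $\epsilon=0$. By the Schwarz lemma it is $O(\eta\epsilon)$. The errors from Appendix B are $\mathcal E_{1/10}$ relative to $\tau$, which is also $O(\eta\epsilon)$. Restoring the gauge gives Eq. (5) and completes the proof of the theorem. ∎

## Appendix D: Leading coefficients

### 1. First order

Since $E$ and $\gamma-1$ are $O(\epsilon^2)$, the term of order $\epsilon^{N+1}$ in Eq. (B1) is a plain sum over sequences of $N+1$ hops. Each intermediate configuration contributes a factor $1/D$.

In such a sequence, one atom passes through a common neighbor of $x$ and $y$. Suppose it leaves $x$ after $i$ of the other atoms have crossed, and reaches $y$ after $j$ have crossed. While it is away and $\nu$ atoms are on $y$, we have $ND=(\nu+1)(N-\nu)-1$. Dividing by Eq. (3), the coefficient of $\epsilon$ in $\tau/\tau^{(0)}$ is $Nc_3\Sigma_N$, where

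$$\Sigma_N=\sum_{0\le i\le j<N}\frac1{(j+1)(N-i)}\prod_{\nu=i}^j\Big[1-\frac1{(\nu+1)(N-\nu)}\Big]^{-1}.$$

Without the product, the sum equals $\sum_{n\le N}n^{-2}$, by induction on $N$. The product equals

$$1+\sum_{\nu=i}^j\frac1{(\nu+1)(N-\nu)}+O(N^{-2}\ln^2N).$$

Summing the middle term over $i$ and $j$ first produces a Riemann sum. Therefore

$$\Sigma_N=\frac{\pi^2}6-\frac1N+\frac1N\int_0^1\frac{\ln s\,\ln(1-s)}{s(1-s)}\,ds+o(N^{-1}).$$

The integral is $2\zeta(3)$. Comparison with Eq. (5) gives Eq. (6).

### 2. Second order on a bond without triangles

Write $S_0=h(u)+\sum_jh_j(u)\zeta_j+O(\zeta^2)$. At order $\zeta^0$, Eq. (A2) with $\eta=0$ gives

$$(uh'-u)(1-uh')=\epsilon u\sum_jA_{yj}h_j+\epsilon^2\Big(h'+\sum_jA_{xj}h_j\Big)+\frac EN.\tag{D1}$$

At order $\zeta_j$ it gives

$$h_j+u(1-u)h_j'=A_{jx}(1-u)+\epsilon\Big(A_{jy}+\sum_iA_{ji}h_i\Big)+\dots\tag{D2}$$

The sums run over spectators. The omitted terms are $O(\epsilon)$ for neighbors of $x$. They are $O(\epsilon^2)$ for neighbors of $y$, because at $\epsilon=0$ the series $S_0$ depends only on the neighbors of $x$.

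Define

$$\varsigma(u)=-\frac{1-u}u\ln(1-u),\qquad Y(u)=-\int_0^u\frac{\ln(1-s)}{s(1-s)}\,ds.$$

For the sources $1-u$, $1$ and $\varsigma$, the solutions of Eq. (D2) regular at $u=0$ are $\varsigma$, $1$ and $(1-u)Y/u$. Thus $h_j=A_{jx}\varsigma+O(\epsilon)$, and

$$\sum_jA_{yj}h_j=\epsilon\Big[q-1+c_4\frac{1-u}uY\Big]+O(\epsilon^2).$$

Equation (D1) now gives $E/N=-q\epsilon^2+O(\epsilon^3)$ and

$$h=u+\epsilon^2\Big[(q-1)(1-\varsigma)+c_4\int_0^u\frac{Y(s)}s\,ds\Big]+O(\epsilon^3).$$

The corresponding formulas hold for $\tilde S_0$.

At $\epsilon=0$, the two series depend on disjoint sets of spectators. By the recursion in Lemma 3, the $t^2$ term of $W$ then contributes only at order $\epsilon^3$. The phase in Eq. (C1) changes first at order $\epsilon^2$, so we may evaluate that change at the unperturbed critical point. There $t=\epsilon$ and $\varsigma=\ln2$. Adding $h$, $\tilde h$ and $t\sum_jh_j\tilde h_j$ gives

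$$f_I=2\epsilon^2\Big[q-1+c_4\Big(\int_0^{1/2}\frac{Y(s)}s\,ds+Y(\tfrac12)\ln2\Big)\Big]+O(\epsilon^3).$$

After an integration by parts, the expression in parentheses equals

$$\int_0^{1/2}\frac{\ln s\,\ln(1-s)}{s(1-s)}\,ds=\zeta(3).$$

Subtracting $f_\Gamma$, given in Eq. (C2), yields Eq. (7).
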